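\documentclass[english]{smfart}
\usepackage{amsthm,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\BS}{BS}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Res}{Res}
\newcommand{\Mot}{\mathsf{Mot}}
\newcommand{\KMM}{\mathsf{KMM}}
\newcommand{\Sep}{\mathsf{Sep}}
\newcommand{\Art}{\mathsf{Art}}
\newcommand{\Kb}{\mathsf{K}^b}
\newcommand{\cA}{\mathcal{A}}
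\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\bbF}{\mathbb{F}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\Zp}{\mathbb{Z}_{(p)}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\too}{\longrightarrow}

\title{Exotic invertible non-commutative motives}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\frontmatter
\begin{abstract}
We study the Picard group of Kontsevich's category of non-commutative mixed motives over a
field $k$, with integral coefficients. We compute this group, for every $k$, on the thick
subcategory generated by the separable $k$-algebras: it is the product of the Brauer group of
$k$ with the group of Borel--Smith functions on the absolute Galois group. Consequently:
(1) unless $k$ is separably closed, some invertible motives are not shifts of motives of central
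simple algebras; (2) unless $k$ is separably closed or real closed, the Picard group has infinite
rank. The proof rests on a general fact: the weight complex functor of a rigid tensor category
is bijective on Picard groups.
\end{abstract}
\maketitle
\tableofcontents

\section*{Introduction}
\subsection*{Non-commutative motives}
Let $k$ be a field. Every dg category $\cA$ over $k$ has a {\em non-commutative motive}
$U(\cA)$, which determines its algebraic $K$-theory and its Hochschild and cyclic homology.
These motives live in a stable category $\Mot_k$. Cisinski and Tabuada~\cite{CT} equipped
$\Mot_k$ with a tensor product, and identified Kontsevich's category $\KMM_k$ of
{\em non-commutative mixed motives} with the thick subcategory generated by the smooth and
proper dg categories.

\subsection*{The Picard group}
Which non-commutative motives are invertible for the tensor product? For dg categories the
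answer is due to To\"en~\cite{Toen}: up to Morita equivalence, the invertible ones are the
central simple $k$-algebras. Their motives can be shifted, and this gives a homomorphism
\begin{equation}\label{eq:standard}
\bbZ\times\Br(k)\too\Pic(\KMM_k)\,,\qquad (n,[A])\longmapsto U(A)[n]\,.
\end{equation}
Let us call an invertible motive {\em exotic} if it is not in the image of \eqref{eq:standard}.

The problem of computing Picard groups of non-commutative motives was taken up by Bondarko and
Tabuada~\cite{BT}. They proved that the thick subcategory generated by the central simple
algebras has Picard group $\bbZ\times\Br(k)$, so that it contains no exotic object. Their method
shows, under suitable hypotheses, that an invertible object is a shift of a pure one. On the
commutative side, invertible motives which are not of this form were found by Hu~\cite{Hu},
Bachmann~\cite{Bac} and Vishik~\cite{Vis}.

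\subsection*{Separable algebras}
Let $\Sep_k\subset\KMM_k$ be the thick subcategory generated by the motives of all separable
$k$-algebras, and let $G$ be the absolute Galois group of $k$. Consider integer valued functions
on the closed subgroups of $G$ which are pro-$p$ for some prime $p$. Such a function is
{\em Borel--Smith} if it comes from a conjugation invariant function on a finite quotient of
$G$ which, on each Sylow subgroup, has the form $Q\mapsto\dim V^Q$ for a virtual real
representation $V$; see Definition~\ref{def:BS}. These functions form a torsion-free abelian
group $\BS(G)$.

\begin{theorem}{(see Theorem~\ref{thm:main})}\label{thm:intro1}
For every field $k$, there is a canonical isomorphism
$$\Pic(\Sep_k)\simeq\Br(k)\times\BS(G)\,.$$
It sends $U(A)[n]$, for $A$ central simple, to the pair formed by $[A]$ and the constant
function $n$. In particular, $\Br(k)$ is the torsion subgroup of $\Pic(\Sep_k)$.
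\end{theorem}

\begin{corollary}{(see Corollary~\ref{cor:exotic})}
If $k$ is not separably closed, then $\KMM_k$ contains exotic invertible objects. If $k$ is
neither separably closed nor real closed, then the cokernel of \eqref{eq:standard} has infinite
rank.
\end{corollary}

We do not compute the whole group $\Pic(\KMM_k)$. In particular, we do not know whether exotic
invertible motives exist over a separably closed field.

\subsection*{Weight complexes}
A motive $M$ in $\Sep_k$ has a {\em weight complex} $t(M)$, which is a bounded complex of pure
motives. The functor $t$ forgets all the higher $K$-theory, and so there are obstructions to
lifting a given complex to a motive. We show that they vanish for invertible complexes.

\begin{theorem}{(see Theorem~\ref{thm:weight})}\label{thm:intro2}
Let $\cC$ be a stable symmetric monoidal $\infty$-category generated by a connective rigid
family (see Definition~\ref{def:family}), with heart $\cH$. Then the weight complex functor
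induces an isomorphism $\Pic(\cC)\simeq\Pic(\Kb(\cH))$.
\end{theorem}

Injectivity was known; see \cite{Bac}. What is new is surjectivity. The theorem also applies to
the non-commutative motives of all smooth projective varieties and to Voevodsky's motives; see
\S\ref{sub:varieties}.

\subsection*{Permutation complexes}
For \'etale algebras, weight complexes are complexes of permutation modules. Such complexes were
studied by Balmer and Gallauer~\cite{BG}, whose fixed point functors we use. Miller~\cite{Mil}
classified the invertible ones for a finite group, with coefficients in a field. To our
knowledge, the classification with integral coefficients is due to G\'omez and Miller~\cite{GM}.
We deduce the form that we need from Miller's theorem for $p$-groups, and we claim no novelty for
this group-theoretic statement. The new ingredients of Theorem~\ref{thm:intro1} are
Theorem~\ref{thm:intro2} and Proposition~\ref{prop:kernel}. The latter shows that the Brauer
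groups of all the finite separable extensions of $k$ contribute only $\Br(k)$.

\mainmatter
\section{Preliminaries}
\subsection{Notations}
We fix a separable closure $k_s$ of $k$, with Galois group $G$. For $k\subset l\subset k_s$, we
write $G_l$ for the subgroup fixing $l$. Complexes are graded homologically. Given an additive
category $\cH$, we write $\Kb(\cH)$ for its bounded homotopy category; it is idempotent complete
if $\cH$ is. Mapping spectra are denoted by $\map(-,-)$, unit objects by $\one$, and duals by
$(-)^\vee$. Modules over ring spectra are right modules, and their tensor products are derived.

\subsection{Minimal complexes}\label{sub:minimal}
Suppose that every object of an additive category is a finite sum of objects with local
endomorphism rings. Then this category is idempotent complete, and the Krull--Schmidt theorem
holds in it. A bounded complex is {\em minimal} if no component of its differential between
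indecomposable summands is invertible. By Gaussian elimination, every bounded complex is the
direct sum of a minimal complex and a contractible one.

\subsection{Non-commutative motives}
We write $\Mot_k$ for the stable $\infty$-category of localizing motives of dg categories over
$k$. We need the following result.

\begin{theorem}{(\cite[Theorems~7.5 and 8.2]{CT})}\label{thm:CT}
The $\infty$-category $\Mot_k$ has a symmetric monoidal structure, exact in each variable, for
which $U$ is symmetric monoidal. If $\cA$ is smooth and proper, then $U(\cA)$ is dualizable with
dual $U(\cA^{\mathrm{op}})$, and $\map(U(\cA),U(\cB))$ is the non-connective $K$-theory spectrum
of $\cA^{\mathrm{op}}\otimes\cB$, for every dg category $\cB$.
\end{theorem}

Under this identification, composition on $\pi_0$ is given by the tensor product of bimodules.

\section{Weight complexes}
This section is devoted to the proof of Theorem~\ref{thm:intro2}. We first recall the
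obstruction theory for lifting a complex along the Postnikov tower of a ring spectrum. We then
compute the obstruction groups by duality.

\subsection{Lifting perfect modules}
Let $R$ be a connective associative ring spectrum. Write $R_n=\tau_{\le n}R$, so that
$R_0=\pi_0R$. Base change along a map of connective ring spectra which is bijective on $\pi_0$
preserves the lowest non-zero homotopy group of a bounded below module. In particular, it is
conservative on such modules.

\begin{lemma}\label{lem:perfect}
Let $M$ be a bounded below $R$-module. If $M\otimes_RR_0$ is perfect, then so is $M$. If
$M\otimes_RR_0$ is a finitely generated projective module in degree $0$, then $M$ is a direct
summand of a finite free $R$-module.
\end{lemma}
\begin{proof}
Represent $M\otimes_RR_0$ by a complex $C$ of finitely generated projective modules in degrees
$[a,b]$. Then $M$ is $a$-connective and $\pi_aM=H_a(C)$. Lift $C_a$ to a finitely generated
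projective $R$-module $P$, and lift $C_a\to H_a(C)$ to a map $P[a]\to M$. The base change of its
cofiber is the brutal truncation of $C$ to degrees $[a+1,b]$. If $a=b$, this cofiber is zero.
The general case follows by induction on $b-a$.
\end{proof}

\begin{proposition}\label{prop:lift}
Let $C$ be a perfect $R_0$-module such that
$$\Ext^{n+2}_{R_0}(C,\,C\otimes_{R_0}\pi_nR)=0\qquad\text{for all } n\ge1\,.$$
Then $C\simeq M\otimes_RR_0$ for a perfect $R$-module $M$.
\end{proposition}
\begin{proof}
After a shift, we may assume that $C$ is connective. We construct connective $R_n$-modules $M_n$
with $M_0=C$ and $M_n\otimes_{R_n}R_{n-1}\simeq M_{n-1}$.

Suppose that $M_{n-1}$ is given, and put $I=\pi_nR$ and $R'=R_{n-1}\oplus I[n+1]$. By
\cite[Corollary~7.4.1.28]{HA}, the map $R_n\to R_{n-1}$ is a square-zero extension. This means
that $R_n$ is the pullback of two ring maps $d,d_0:R_{n-1}\to R'$, both of which are sections of
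the projection $R'\to R_{n-1}$. By \cite[Theorem~16.2.0.2]{SAG}, a connective $R_n$-module is the
same thing as a pair of connective $R_{n-1}$-modules, together with an equivalence between their
base changes along $d$ and $d_0$. It is therefore enough to find an equivalence between the base
changes $P$ and $P_0$ of $M_{n-1}$ along $d$ and $d_0$.

Both $P$ and $P_0$ give back $M_{n-1}$ after base change to $R_{n-1}$. Hence we have a map of
$R'$-modules $P\to M_{n-1}$ and a fiber sequence
$$P_0\too M_{n-1}\too C\otimes_{R_0}I[n+2]\,.$$
The composite $P\to C\otimes_{R_0}I[n+2]$ is, by adjunction, an element of
$\Ext^{n+2}_{R_0}(C,C\otimes_{R_0}I)=0$. So $P\to M_{n-1}$ lifts to a map $P\to P_0$. The base
change of this map to $R_{n-1}$ is the identity, and so the map is an equivalence. This
constructs $M_n$.

Let $M$ be the limit of the $R$-modules $M_n$. The fiber of $M_n\to M_{n-1}$ is $n$-connective.
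Thus $M$ is connective, and $M\to M_n$ is bijective on $\pi_i$ for $i\le n$. The same is true of
$M\to M\otimes_RR_n$, and hence of $M\otimes_RR_n\to M_n$. After base change to $R_0$, we find
that the cofiber of $M\otimes_RR_0\to C$ is $n$-connective for every $n$. It is therefore zero,
and $M$ is perfect by Lemma~\ref{lem:perfect}.
\end{proof}

\subsection{Invertible objects}
Let $\cC$ be a small idempotent complete stable $\infty$-category, with a symmetric monoidal
structure which is exact in each variable.

\begin{definition}\label{def:family}
A {\em connective rigid family} in $\cC$ is a class $\cN$ of dualizable objects which contains
$\one$, is closed under finite sums, tensor products and duals, and satisfies
$\pi_i\map(X,Y)=0$ for all $X,Y\in\cN$ and $i<0$. It {\em generates} $\cC$ if no proper thick
subcategory contains it. Its {\em heart} $\cH$ is the full subcategory of the homotopy category
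of $\cC$ formed by the direct summands of objects of $\cN$.
\end{definition}

A generating family of this kind defines a bounded weight structure on $\cC$; see \cite{Bon}.
Sosnilo~\cite{Sos} showed that the projection from the $\infty$-categorical heart of a bounded
weight structure to its homotopy category extends uniquely to an exact functor
$$t:\cC\too\Kb(\cH)\,,$$
and Aoki~\cite{Aoki} showed that, in our situation, $t$ is symmetric monoidal.

Take $X\in\cN$ and put $R=\map(X,X)$. This is a connective ring spectrum. The thick subcategory
generated by $X$ is the category of perfect $R$-modules, and the perfect $R_0$-modules form the
full subcategory of $\Kb(\cH)$ given by the complexes of summands of finite sums of copies of
$X$. By the uniqueness just recalled, $t$ restricts to the functor $-\otimes_RR_0$. Any finite
set of objects of $\cC$ and of $\Kb(\cH)$ lies in these subcategories for a suitable $X$. In
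particular, $t$ is conservative.

\begin{theorem}\label{thm:weight}
If $\cC$ is generated by a connective rigid family with heart $\cH$, then
$t:\Pic(\cC)\to\Pic(\Kb(\cH))$ is an isomorphism.
\end{theorem}
\begin{proof}
If $t(M)\simeq\one$, then $M$ belongs to $\cH$ by Lemma~\ref{lem:perfect}. Since $t$ is the
identity on $\cH$, we get $M\simeq\one$. This proves injectivity.

Now let $C$ be invertible in $\Kb(\cH)$. Choose $X\in\cN$ having all the terms of $C$ as direct
summands, and regard $C$ as a perfect $R_0$-module, where $R=\map(X,X)$. For direct summands
$Y$ and $Z$ of $X$, composition and duality give isomorphisms
$$\Hom_{R_0}\bigl(\Hom(X,Y),\,\Hom(X,Z)\otimes_{R_0}\pi_nR\bigr)
\simeq\pi_n\map(Y,Z)\simeq\Pi_n(Y^\vee\otimes Z)\,,$$
where $\Pi_n$ is the additive functor $\pi_n\map(\one,-)$ on $\cH$. They are natural in $Y$ and
$Z$; the first one is checked on $Y=Z=X$. Consequently,
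$$\Ext^{j}_{R_0}(C,\,C\otimes_{R_0}\pi_nR)\simeq H_{-j}\bigl(\Pi_n(C^\vee\otimes C)\bigr)\,,$$
with $\Pi_n$ applied termwise. The complex $C^\vee\otimes C$ is homotopy equivalent to $\one$,
and additive functors preserve homotopy equivalences. So these groups vanish for all $j\ne0$.

By Proposition~\ref{prop:lift}, there is an object $M$ of $\cC$ with $t(M)\simeq C$. It is
dualizable, because dualizable objects form a thick subcategory. The functor $t$ sends the
evaluation map $M^\vee\otimes M\to\one$ to the evaluation map of $C$, which is invertible. Since
$t$ is conservative, $M$ is invertible.
\end{proof}

\section{Permutation complexes}
We attach here a numerical function to each invertible complex of permutation modules, and we
show that its fixed points control its minimal model.

\subsection{Fixed points}
For a profinite group $\Gamma$, let $\cP(\Gamma)$ be the tensor category of direct summands of
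the $\Gamma$-modules $\bbZ X$, where $X$ is a finite continuous $\Gamma$-set. We call its objects
{\em lattices}. A map $\bbZ X\to\bbZ Y$ is an invariant integer matrix, and so the
characteristic functions $[O]$ of the orbits $O\subset X\times Y$ form a basis of these maps.

Let $Q\subset\Gamma$ be a closed pro-$p$ subgroup. Set $\Phi^Q(\bbZ X)=\bbF_p[X^Q]$, and send a
matrix to the reduction modulo $p$ of its restriction to $X^Q\times Y^Q$. This is compatible with
composition, because the non-trivial orbits of $Q$ have cardinality divisible by $p$. We obtain
an additive symmetric monoidal functor $\Phi^Q$ from $\cP(\Gamma)$ to $\bbF_p$-vector spaces,
known as the Brauer quotient. The same formula applies with coefficients in $\Zp$.

Let $S$ be a finite $p$-group and $X$ a transitive $S$-set. The ring $\Zp S$ is local. By
Nakayama's lemma, an endomorphism of $\Zp X$ is invertible if and only if it acts by a unit on
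the coinvariants $(\Zp X)_S=\Zp$. Hence $\End_S(\Zp X)$ is local, and \S\ref{sub:minimal} applies
to permutation $\Zp S$-modules.

\begin{lemma}\label{lem:minimal}
Let $D$ be a minimal complex of permutation $\Zp S$-modules. If the homology of $\Phi^Q(D)$ is
concentrated in degree $0$ for every subgroup $Q\subset S$, then $D$ is concentrated in degree
$0$.
\end{lemma}
\begin{proof}
Suppose not. Let $Q$ be maximal among the subgroups fixing a basis element of some $D_i$ with
$i\neq0$. Replacing $D$ by its dual if necessary, we may assume that $i>0$, and we take $i$
maximal for this $Q$. Then $\Phi^Q(D_i)\to\Phi^Q(D_{i-1})$ is injective. By the maximality of
$Q$, the module $D_i$ has a summand $\Zp[S/Q]$. Its image under $\Phi^Q$ is $\bbF_pW$, where
$W=N_S(Q)/Q$.

Put $\nu=\sum_{w\in W}w$. Some component $f:\Zp[S/Q]\to\Zp Y$ of the differential, with $Y$
transitive, satisfies $\Phi^Q(f)(\nu)\ne0$. Since $\Phi^Q(f)$ is $W$-linear, $\nu$ acts
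non-trivially on $\bbF_p[Y^Q]$, and so $W$ has a free orbit in $Y^Q$. The stabilizer
$Q'\supset Q$ of a point of this orbit satisfies $N_{Q'}(Q)=Q$. As $Q'$ is a $p$-group, $Q'=Q$.
We may thus regard $f$ as an endomorphism of $\Zp[S/Q]$.

The element $\nu$ spans the socle of $\bbF_pW$, so $\Phi^Q(f)$ is injective. Therefore $f$ is not
nilpotent modulo $p$, and so it is a unit of the local ring $\End_S(\Zp[S/Q])$. This contradicts
the minimality of $D$.
\end{proof}

\begin{corollary}\label{cor:criterion}
Let $\Gamma$ be a finite group. A complex $C\in\Kb(\cP(\Gamma))$ is invertible if and only if
$\Phi^Q(C)$ has one-dimensional homology for every prime $p$ and every $p$-subgroup $Q$.
\end{corollary}
\begin{proof}
The condition is necessary because $\Phi^Q$ is monoidal. Suppose that it holds, and let $D$ be
the cone of the evaluation map of $C$. Then all the complexes $\Phi^Q(D)$ are acyclic. Let $S$
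be a Sylow $p$-subgroup. By Lemma~\ref{lem:minimal}, the minimal model of
$\Res_S(D)\otimes\Zp$ is concentrated in degree $0$. Its reduction modulo $p$ is acyclic, so it
is zero. Hence $m\cdot\mathrm{id}_D$ is null-homotopic over $S$ for some $m$ prime to $p$. Summing
the conjugates of a homotopy, we see that $m[\Gamma:S]\cdot\mathrm{id}_D$ is null-homotopic over
$\Gamma$. As $p$ is arbitrary, $D\simeq0$.
\end{proof}

\subsection{Dimension functions}
Let $C\in\Kb(\cP(\Gamma))$ be invertible. For a closed pro-$p$ subgroup $Q$, let $h_C(Q)$ be the
degree of the homology of $\Phi^Q(C)$. As a complex of abelian groups, $C$ is homotopy equivalent
to $\bbZ[n]$ for some $n$. So $h_C(1)=n$, whichever prime is used for the trivial subgroup. We
call $h_C$ the {\em dimension function} of $C$. It satisfies $h_{C\otimes C'}=h_C+h_{C'}$.

\begin{example}\label{ex:sphere}
Let $V$ be a real representation of a finite group. Choose an equivariant CW-structure on its
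one-point compactification $S^V$, and let $C(V)$ be the reduced cellular chain complex. Then
$\Phi^Q(C(V))$ is the reduced cellular chain complex of $S^{V^Q}$ with coefficients in $\bbF_p$.
By Corollary~\ref{cor:criterion}, $C(V)$ is invertible, with $h_{C(V)}(Q)=\dim V^Q$. For a
virtual representation, put $C(V-V')=C(V)\otimes C(V')^\vee$.
\end{example}

\begin{theorem}[Miller; Dotzel--Hamrick]\label{thm:Miller}
Let $S$ be a finite $p$-group, and let $C$ be invertible in the bounded homotopy category of
finitely generated permutation $\bbF_pS$-modules. Then there is a virtual real representation $V$
of $S$ such that the homology of $\Phi^Q(C)$ lies in degree $\dim V^Q$ for all $Q\subset S$.
\end{theorem}
\begin{proof}
By \cite{Mil}, these degrees satisfy the Borel--Smith conditions. The functions satisfying these
conditions are those of the form $Q\mapsto\dim V^Q$; see \cite{DH} and \cite[\S III.5]{tD}.
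\end{proof}

\begin{definition}\label{def:BS}
Let $h$ be an integer valued function on the set of closed subgroups of $G$ which are pro-$p$ for
some prime $p$. We say that $h$ is a {\em Borel--Smith function} if there is a finite continuous
quotient $\Gamma$ of $G$ such that:
\begin{itemize}
\item[(i)] $h(Q)$ depends only on the conjugacy class of the image of $Q$ in $\Gamma$;
\item[(ii)] for each Sylow subgroup $S$ of $\Gamma$, the induced function on the subgroups of $S$
has the form $Q\mapsto\dim V^Q$, for a virtual real representation $V$ of $S$.
\end{itemize}
Condition (ii) makes sense because every $p$-subgroup of $\Gamma$ is the image of a closed
pro-$p$ subgroup of $G$. We denote by $\BS(G)$ the group of Borel--Smith functions.
\end{definition}

Every object of $\Kb(\cP(G))$ comes from a finite quotient of $G$. By Theorem~\ref{thm:Miller},
$h_C$ belongs to $\BS(G)$ for every invertible $C$.

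\section{Separable algebras}
We now prove Theorem~\ref{thm:intro1}. Theorem~\ref{thm:weight} reduces it to a question about
complexes, and we answer that question by finding the kernel and the image of $C\mapsto h_C$.

\subsection{The heart}\label{sub:heart}
Separable $k$-algebras are smooth and proper. They are closed under finite products, tensor
products and opposites, and their negative $K$-groups vanish. By Theorem~\ref{thm:CT}, their
motives form a connective rigid family generating $\Sep_k$. Let $\cH_k$ be its heart. We write
$A$ for the object $U(A)$ of $\cH_k$, so that $\Hom(A,B)=K_0(A^{\mathrm{op}}\otimes B)$. The
description of this category that follows is that of \cite{TV}.

Let $X_A$ be the $G$-set of simple $(A\otimes k_s)$-modules. The assignment
$A\mapsto K_0(A\otimes k_s)=\bbZ X_A$ defines a symmetric monoidal functor
$$\omega:\cH_k\too\cP(G)\,.$$
The simple factors of $A^{\mathrm{op}}\otimes B$ correspond to the orbits
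$O\subset X_A\times X_B$. Let $\ind(O)$ be the Schur index of the factor attached to $O$. Over
$k_s$, its simple module becomes the sum of $\ind(O)$ copies of each simple module in $O$. Hence
$\omega$ is faithful, and
\begin{equation}\label{eq:hom}
\Hom(A,B)=\bigoplus_{O\subset X_A\times X_B}\bbZ\cdot\ind(O)[O]\,.
\end{equation}
Let $\Art_k\subset\Sep_k$ be the thick subcategory generated by the \'etale algebras. For these
all the indices are equal to $1$, and so $\omega$ identifies the heart of $\Art_k$ with $\cP(G)$.

For $k\subset l\subset k_s$, there is a base change functor $C\mapsto C_l$, which corresponds
under $\omega$ to restriction to $G_l$. If $l/k$ is finite, restriction of scalars on bimodules
gives transfer maps $\Hom(C_l,C'_l)\to\Hom(C,C')$. Under $\omega$, the transfer of $\phi$ is
$\sum_{g\in G/G_l}g\phi g^{-1}$. These constructions extend to complexes. For an invertible
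complex $C$ over $\cH_k$, we put $h_C=h_{\omega C}$.

\subsection{Fields with pro-$p$ Galois group}
Let $F$ be a field whose absolute Galois group is pro-$p$. Then all Schur indices over finite
separable extensions of $F$ are powers of $p$. Let $\cK$ be the category of separable
$F$-algebras, with morphism groups $K_0(A^{\mathrm{op}}\otimes_FB)\otimes\Zp$.

\begin{lemma}\label{lem:local}
Let $A$ and $B$ be simple separable $F$-algebras. A morphism $f:A\to B$ in $\cK$ is invertible if
and only if $\omega f$ is invertible. In particular, $\End_\cK(A)$ is local.
\end{lemma}
\begin{proof}
Suppose that $\omega f=\sum_Oc_O\ind(O)[O]$ is invertible. Then $|X_A|=|X_B|$, and the action of
$\omega f$ on coinvariants, which is multiplication by
$$\sum_Oc_O\ind(O)\,|O|/|X_A|\,,$$
is invertible. The integers $\ind(O)$ and $|O|/|X_A|$ are powers of $p$. So both are equal to $1$
for some $O$. This orbit is the graph of a bijection, and $[O]$ is an isomorphism $A\simeq B$ in
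$\cK$, whose inverse is given by the transposed orbit. We may therefore assume that $A=B$. By the
Cayley--Hamilton theorem, $(\omega f)^{-1}$ is a polynomial in $\omega f$ with coefficients in
$\Zp$. Since $\omega$ is faithful, $f$ is invertible. The converse is clear, and the last
assertion follows because the endomorphism ring of $\Zp X_A$ is local.
\end{proof}

Thus \S\ref{sub:minimal} applies to $\cK$, and $\omega$ preserves minimal complexes. As $\cK$ is
idempotent complete, there is a functor $\Kb(\cH_F)\to\Kb(\cK)$, which on morphism groups is
localization at $p$.

\subsection{The kernel}
\begin{proposition}\label{prop:kernel}
Let $C\in\Kb(\cH_k)$ be an invertible complex with $h_C=0$. Then $C\simeq A$ for a central simple
$k$-algebra $A$, whose Brauer class is unique.
\end{proposition}
\begin{proof}
Uniqueness follows from \eqref{eq:hom}. The proof of existence has three steps.

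{\em Step 1: Sylow subgroups.} Fix a prime $p$, and let $F$ be the fixed field of a Sylow
pro-$p$ subgroup of $G$. Let $D$ be a minimal model of $C_F$ in $\Kb(\cK)$. By
Lemma~\ref{lem:local}, $\omega D$ is minimal. By Lemma~\ref{lem:minimal}, it is concentrated in
degree $0$. It has rank one, because it is invertible. Hence $D$ is a single central simple
$F$-algebra $B$.

Choose a separable $k$-algebra $A'$ having the term $C_0$ as a direct summand. By the
Krull--Schmidt theorem, we may take for $B$ a simple factor of $A'_F$. In particular, $B$ is
split when $p$ divides no Schur index of $A'$, that is, for almost all $p$.

The group $G$ acts on $H_0(\omega C)\simeq\bbZ$ through a sign character. By the case $p=2$, this
character is trivial on a Sylow pro-$2$ subgroup, and so it is trivial. Fix a generator of
$H_0(\omega C)$. A morphism between objects which are base changes of $C$ or central simple
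algebras then has an integer {\em degree}, namely its effect on $H_0(\omega(-))$.

Clearing denominators in the equivalence $C_F\simeq B$, we get morphisms $B\to C_F\to B$ in
$\Kb(\cH_F)$ whose degrees are prime to $p$. All these data are defined over a finite subextension
$l$ of $F$. We obtain a central simple $l$-algebra, still denoted by $B$, and morphisms
$$u:B\too C_l\,,\qquad v:C_l\too B$$
of degrees prime to $p$. Here $[l:k]$ is prime to $p$, and we choose $B$ split for almost
all~$p$.

{\em Step 2: descent of the Brauer class.} Let $\beta\in\Br(l)$ be the $p$-primary part of $[B]$,
and let $g\in G$. Since $C$ is defined over $k$, we can compose $u$ with the conjugate ${}^gv$
over the compositum $l'=l\cdot g(l)$. The result is a morphism $B_{l'}\to({}^gB)_{l'}$ of degree
prime to $p$. By \eqref{eq:hom}, this degree is a multiple of the index of the difference of the
two Brauer classes. Hence $\beta$ and ${}^g\beta$ agree over $l'$. The double coset formula now
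gives $\mathrm{res}(\mathrm{cores}\,\beta)=[l:k]\beta$. So $\beta$ is the restriction of a
$p$-primary class $\alpha_p\in\Br(k)$, and $\alpha_p=0$ for almost all $p$. Let $A$ be a central
simple $k$-algebra of class $\sum_p\alpha_p$.

{\em Step 3: the isomorphism.} Fix $p$ again. The class of $A_l^{\mathrm{op}}\otimes_lB$ has
order prime to $p$, and hence index prime to $p$. By \eqref{eq:hom}, there are morphisms
$A_l\to B$ and $B\to A_l$ of degrees prime to $p$. Compose them with $u$ and $v$, and take
transfers. Since $G$ acts trivially on $H_0(\omega C)$, the transfer multiplies degrees by
$[l:k]$. We thus obtain morphisms $A\to C$ and $C\to A$ of degrees prime to $p$.

This holds for every $p$, so there are morphisms $A\to C$ and $C\to A$ of degree $1$. Their
composite is the identity of $A$. The composite in the other order is then a non-zero idempotent
of $\End(C)\simeq\End(\one)=\bbZ$, and so it is the identity of $C$.
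\end{proof}

\begin{corollary}\label{cor:injective}
Let $T$ be a subgroup of a finite continuous quotient of $G$. An invertible complex
$C\in\Kb(\cP(T))$ with $h_C=0$ is homotopy equivalent to $\bbZ$.
\end{corollary}
\begin{proof}
The group $T$ is a quotient of $G_l$ for a finite extension $l/k$. Regard $C$ as a complex of
summands of \'etale $l$-algebras. By Proposition~\ref{prop:kernel}, it is isomorphic to a central
simple $l$-algebra $A$. Applying $\omega$, we get $C\simeq\omega A=\bbZ$.
\end{proof}

\subsection{The image}
The next argument extracts an invertible complex from an induced one. It is the method of
endosplit resolutions, introduced by Rickard~\cite{Ric} and applied to invertible complexes by
Miller; see \cite{Mil}.

\begin{proposition}\label{prop:image}
Every $h\in\BS(G)$ is the dimension function of an invertible object of $\Kb(\cP(G))$.
\end{proposition}
\begin{proof}
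Let $\Gamma$ be as in Definition~\ref{def:BS}. Below, $p$ and $q$ run over the primes dividing
$2|\Gamma|$. Choose Sylow subgroups $S_p\subset\Gamma$. By Example~\ref{ex:sphere}, there are
invertible complexes $C_p\in\Kb(\cP(S_p))$ whose dimension functions are the restrictions of $h$.
Put
$$D=\bigoplus_p\Ind_{S_p}^\Gamma C_p\,.$$
Let $g\in\Gamma$ and $T=S_p\cap gS_qg^{-1}$. Since $h$ is conjugation invariant, the complex
$C_p^\vee\otimes{}^gC_q$ has dimension function zero over $T$. By Corollary~\ref{cor:injective},
\begin{equation}\label{eq:agree}
\Res_T(C_p^\vee)\otimes\Res_T({}^gC_q)\simeq\bbZ\,.
\end{equation}
By the Mackey and projection formulas, $C_p^\vee\otimes\Res_{S_p}D$ is therefore homotopy
equivalent to a lattice in degree $0$. After inducing and summing over $p$, we find that the same
holds for $D^\vee\otimes D$.

The homology of $C_p$ is a sign character $\chi_p$ of $S_p$, placed in degree $h(1)$. So the
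homology of $D$ is $L=\bigoplus_p\Ind_{S_p}^\Gamma\chi_p$, in the same degree. It follows that
$D^\vee\otimes D\simeq L^\vee\otimes L$, and that the ring homomorphism
\begin{equation}\label{eq:end}
\End_{\Kb}(D)=\Hom_{\Kb}(\bbZ,D^\vee\otimes D)\too\End_\Gamma(L)
\end{equation}
is bijective.

The character $\chi_p$ is trivial for odd $p$. By \eqref{eq:agree}, $\chi_2$ is a stable element
of $H^1(S_2,\bbZ/2)$, and so it extends to a sign character $\chi$ of $\Gamma$. Thus
$L=\chi\otimes\bigoplus_p\bbZ[\Gamma/S_p]$. The indices $[\Gamma:S_p]$ have greatest common
divisor $1$, so $\chi$ is a direct summand of $L$. By \eqref{eq:end}, it is the homology of a
direct summand $C$ of $D$.

The complex $C^\vee\otimes C$ is a direct summand of a lattice in degree $0$. It is thus homotopy
equivalent to its homology, which is the trivial module $\bbZ$. So $C$ is invertible. In the same
way, $C_p^\vee\otimes\Res_{S_p}C$ is homotopy equivalent to a lattice in degree $0$, and hence has
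dimension function zero. Therefore $h_C=h$ on the subgroups of each $S_p$, and so everywhere.
\end{proof}

\subsection{The Picard group}
For an invertible motive $M\in\Sep_k$, put $h_M=h_{t(M)}$.

\begin{theorem}\label{thm:main}
The sequence
$$0\too\Br(k)\xrightarrow{\ U\ }\Pic(\Sep_k)\xrightarrow{\ h\ }\BS(G)\too0$$
is exact, and $h$ restricts to an isomorphism $\Pic(\Art_k)\simeq\BS(G)$. In particular,
$\Pic(\Sep_k)\simeq\Br(k)\times\BS(G)$.
\end{theorem}
\begin{proof}
By Theorem~\ref{thm:weight} and \S\ref{sub:heart}, we may replace $\Sep_k$ by $\Kb(\cH_k)$ and
$\Art_k$ by $\Kb(\cP(G))$. The homomorphism $h$ takes its values in $\BS(G)$ by
Theorem~\ref{thm:Miller}, and its kernel is $\Br(k)$ by Proposition~\ref{prop:kernel}. Its
restriction to $\Pic(\Kb(\cP(G)))$ is injective by Corollary~\ref{cor:injective} and surjective by
Proposition~\ref{prop:image}.
\end{proof}

\section{Applications}
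\subsection{Exotic motives}
Since $\Sep_k$ is a full tensor subcategory of $\KMM_k$, its Picard group is a subgroup of
$\Pic(\KMM_k)$, and hence of $\Pic(\Mot_k)$. By Theorem~\ref{thm:main}, an invertible motive
$M\in\Sep_k$ is exotic exactly when $h_M$ is not constant.

\begin{corollary}\label{cor:exotic}
The cokernel of \eqref{eq:standard} contains the torsion-free group $\BS(G)/\bbZ$, where $\bbZ$
stands for the constant functions. This group is zero if $k$ is separably closed, is infinite
cyclic if $k$ is real closed, and has infinite rank otherwise.
\end{corollary}
\begin{proof}
The first assertion follows from Theorem~\ref{thm:main}. If $G$ is trivial, then $\BS(G)=\bbZ$.
If $G$ has order $2$, the trivial and the sign representations give a basis of $\BS(G)$.

In the remaining cases, the Artin--Schreier theorem shows that $G$ is infinite and has no finite
subgroup of order greater than $2$. So $G$ is not of exponent $2$, and it contains a closed
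subgroup $Q\simeq\bbZ_p$ for some prime $p$. Choose finite quotients $\Gamma_n$ of $G$ in which
the image of $Q$ has order $p^{e_n}$, with $0<e_1<e_2<\cdots$. Let $h_n$ be the dimension function
of the regular representation of $\Gamma_n$. Then $h_n(p^mQ)\ne h_n(1)$ if and only if $m<e_n$.
Hence the $h_n$ are linearly independent modulo the constants.
\end{proof}

\begin{example}[Cyclic extensions]\label{ex:cyclic}
Let $l/k$ be a cyclic extension of degree $n\ge2$, with generator $\sigma$. Consider the
faithful irreducible real representation in which $\sigma$ acts by $-1$ if $n=2$, and by the
rotation of angle $2\pi/n$ otherwise. It gives an invertible motive $M_l$, whose weight complex
is
$$\bigl(l\too k\bigr)\ \text{ if } n=2\,,\qquad
\bigl(l\xrightarrow{\,1-\sigma\,}l\too k\bigr)\ \text{ if } n\ge3\,.$$
Here $k$ sits in degree $0$, and $l\to k$ is restriction of scalars. The function $h_{M_l}$ is
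equal to the length of this complex on the subgroups of $G_l$, and to $0$ elsewhere. So all the
non-zero tensor powers of $M_l$ are exotic.
\end{example}

\begin{example}[Real numbers]
We have $\Pic(\Sep_{\mathbb R})\simeq\bbZ/2\times\bbZ^2$. Generators are given by the motive of
the quaternions, by $\one[1]$, and by $M_{\mathbb C}$.
\end{example}

\begin{example}[Finite fields]
Let $k$ be finite. Then $\Br(k)=0$ and $G$ is procyclic. Irreducible real representations of a
cyclic $p$-group with the same kernel have the same dimension function. It follows that
$\Pic(\Sep_k)$ is free abelian. A basis consists of $\one[1]$ and of the motives $M_l$, where $l$
runs over the non-trivial extensions of $k$ of prime power degree.
\end{example}

\subsection{Smooth projective varieties}\label{sub:varieties}
Let $\mathsf{Geo}_k\subset\KMM_k$ be the thick subcategory generated by the motives of the smooth
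projective $k$-schemes. Let $\mathsf{KM}_k$ be the idempotent completion of the category of
smooth projective $k$-schemes with morphism groups $K_0(X\times Y)$.

\begin{corollary}
There is a canonical isomorphism $\Pic(\mathsf{Geo}_k)\simeq\Pic(\Kb(\mathsf{KM}_k))$.
\end{corollary}
\begin{proof}
The motives of smooth projective schemes are self-dual, and are closed under finite sums and
tensor products. Regular schemes have no negative $K$-theory. By Theorem~\ref{thm:CT}, these
motives form a connective rigid family with heart $\mathsf{KM}_k$, and Theorem~\ref{thm:weight}
applies.
\end{proof}

Thus the Picard group of $\mathsf{Geo}_k$ is determined by Grothendieck groups alone, although
the morphisms of $\mathsf{Geo}_k$ involve all the higher $K$-groups.

\begin{remark}
Let $k$ be of characteristic zero. The Chow motives form a connective rigid family which
generates Voevodsky's category $\mathsf{DM}_{\mathrm{gm}}(k)$; see \cite{Bon}. Hence
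Theorem~\ref{thm:weight} also gives
$\Pic(\mathsf{DM}_{\mathrm{gm}}(k))\simeq\Pic(\Kb(\mathsf{Chow}(k)))$.
\end{remark}

\backmatter
\end{document}
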